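# From lattice BF gauge theory to Regge calculus on arbitrary convex cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a triangulation, the parallel transport, simplicity and closure relations of lattice BF theory contain the constraints of area-angle Regge calculus. On more general cells they admit non-geometric solutions, and the form of the missing volume simplicity constraint has remained open. We give this constraint for all convex cells. A solution in the convex sector has two 4-volumes: a sum of products $B\wedge B$, and a volume fixed by the 3-volumes of the boundary polyhedra. We prove that the first is never smaller than the second, and that they agree exactly when the bivectors are those of a convex 4-polytope. One scalar equation thus reduces the lattice theory to Regge geometries, for any boundary graph and in either signature. We also determine when this equation is superfluous. Near a given polytope, the usual constraints suffice if and only if the polytope has the type of a 4-simplex with vertices repeatedly cut off.

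## Introduction

Spin foam models describe gravity as a BF theory whose field $B$ is constrained to come from a frame field. On a lattice, one needs to know which constraints make the bivectors those of a piecewise flat metric. For triangulations the answer is well understood, starting from the reconstruction of a 4-simplex from its bivectors [1]. Bonzom [2] showed that parallel transport, simplicity and closure contain the constraints of area-angle Regge calculus [3], and that the Immirzi parameter then drops out of a Regge-like action. The degenerate solutions were classified in [4]. The reduction to Regge calculus has recently been established for the Lorentzian EPRL-FK action with closure imposed strongly [5].

The situation is different on the general cells needed to give amplitudes to all spin networks [6]. The same constraints then have solutions in which adjacent polyhedra disagree on the shape of their common face. These were found on the hypercuboid [7], and later on general graphs [8]. Matching all edge lengths removes them, but this is an overcomplete set of conditions which presupposes a face lattice.

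Bahr and Belov [9] proposed instead a quadratic volume constraint built from Hopf links in the boundary graph, and conjectured a reconstruction theorem. Assanioussi and Bahr [10] showed that this constraint is not equivalent to geometricity, already on the graph of the hypercube. They estimated the number of missing conditions and left their form as an open problem. Izmestiev met the same obstruction when trying to rebuild a polytope from the Hessian of its volume [11].

We solve this problem for convex cells. The missing constraint is the equality of two 4-volumes. One is Bahr's sum of products $B\wedge B$ [12]. The other depends only on the normals and 3-volumes of the boundary polyhedra. Their difference is non-negative and vanishes only on polytopes (Theorem 1), which extends the reduction of [2] from simplices to all convex cells. We then prove the count estimated in [10], and classify the convex cells for which the constraints of [2] are already sufficient (Theorem 2).

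The proof relies on McMullen's Hodge–Riemann relations [13] and on the stability of Minkowski's inequality [14]. We borrow from Shenfeld and van Handel [15] the description of mixed volumes by a quadratic form on a graph drawn on the sphere. Our auxiliary variational problem is modelled on the volume functions of Lehmann and Xiao, and the lower bound on areas that it yields resembles the cone condition for the J-equation [16].

Section I sets up the constraints and states the main theorem. Section II proves it. Section III applies it to the full lattice and its action, and contains the classification.

In convex geometry, recognizing the areas of the 2-faces of a 4-polytope is a case of the Christoffel–Minkowski problem. Two very recent preprints [17] give criteria for the general problem. We have seen only parts of them, and we claim no priority for variational criteria as such, or for the auxiliary problem of section II B. To our knowledge, neither the inequality between the two volumes nor the classification has appeared before.

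All our statements are classical. We work with Spin(4), and explain in section III A why Theorem 1 does not depend on the signature.

## I. Lattice BF gauge theory on general cells

### A. The discretization and the constraints

We use the variables of [2] on a decomposition of spacetime into 4-cells $v$, 3-cells $t$ and 2-cells $f$. Each 3-cell has its own frame, a unit normal $N_t$, and a bivector $B_{ft}$ for each of its faces. The element $G_{vt}\in\mathrm{Spin}(4)$ transports these to the frame of $v$.

Fix a 4-cell and express everything in its frame. Its boundary graph $\Gamma$ is connected, with a node for each 3-cell and a link $f=(tt')$ for each 2-cell. Once orientation signs are absorbed, parallel transport, simplicity and closure read

$$B_{tt'}=-B_{t't},\qquad N_t\wedge B_{tt'}=0,\qquad \sum_{t'}B_{tt'}=0. \tag{1}$$

Suppose that linked normals make an angle $\theta_{tt'}\in(0,\pi)$. The first two equations give

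$$B_{tt'}=\pm A_f\,N_t\wedge n_{tt'},\qquad n_{tt'}=\frac{N_{t'}-\cos\theta_{tt'}\,N_t}{\sin\theta_{tt'}}, \tag{2}$$

where $A_f=A_{tt'}\geq 0$ is the area.

The constraints do not fix the signs of the normals. A solution is in the *convex sector* if these signs can be chosen, and have been chosen, so that:

- the normals are pairwise distinct, and linked normals are not opposite;
- all areas are positive, and the sign in (2) is the same on all links;
- at each node, the vectors $n_{tt'}$ are distinct and span $N_t^\perp$.

These are open conditions, and every convex polytope satisfies them with its outward normals.

Define a symmetric matrix $\Omega$ by $\Omega_{tt'}=A_{tt'}/\sin\theta_{tt'}$ on links, $\Omega_{tt}=-\sum_{t'}A_{tt'}\cot\theta_{tt'}$ on the diagonal, and zero elsewhere. Closure becomes

$$\sum_{t'}A_{tt'}\,n_{tt'}=0,\qquad\text{or equivalently}\qquad \sum_{t'}\Omega_{tt'}N_{t'}=0 . \tag{3}$$

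By Minkowski's theorem, each node carries a convex polyhedron $P_t\subset N_t^\perp$ with outward normals $n_{tt'}$ and face areas $A_{tt'}$. It is unique up to translation, and we call its volume $V_t$.

A solution is *geometric* if some convex 4-polytope has the $N_t$ as its outward facet normals, $\Gamma$ as its boundary graph, and the $A_f$ as the areas of its 2-faces. The facets of that polytope are then the $P_t$.

### B. Two volumes

Let $\sigma_f$ be the cone spanned by $N_t$ and $N_{t'}$, and pick a generic vector $\xi\in\mathbb R^4$. The *bivector volume* is

$$V_B=\frac16\sum_{(f,f'):\ \xi\,\in\,\sigma_f-\sigma_{f'}}|B_f\wedge B_{f'}| . \tag{4}$$

The sum is over ordered pairs of links. For $f=(tt')$ and $f'=(ss')$, the summand is $A_fA_{f'}|\det(N_t,n_{tt'},N_s,n_{ss'})|$. If the links are drawn as geodesic arcs between the normals, these pairs are the crossings seen when projecting along $\xi$. So (4) is the crossing sum of [12]. Its independence of $\xi$ will be recovered below.

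The *Minkowski volume* is

$$V_M=\sup\big\{\,|Q| \;:\; Q \text{ a convex polytope with facet normals among the } N_t \text{ and facet volumes } |Q_t|\le V_t\,\big\}. \tag{5}$$

If the four-dimensional closure $\sum_tV_tN_t=0$ considered in [18] holds, Minkowski's inequality shows that $V_M$ is the volume of the polytope with facet volumes exactly $V_t$. We do not assume this closure. Both volumes are gauge invariant, and neither refers to edges or vertices of the cell.

**Theorem 1.** *For any connected graph $\Gamma$ and any solution of (1) in the convex sector,*

$$V_B\ \geq\ V_M . \tag{6}$$

*Equality holds if and only if the solution is geometric. Both sides are then the volume of the polytope.*

As an illustration, take the hypercuboid, with normals $\pm e_i$ and area $a_{ij}$ on the links from $\pm e_i$ to $\pm e_j$. Put $x=a_{12}a_{34}$, $y=a_{13}a_{24}$ and $z=a_{14}a_{23}$. Since $V_1^2=a_{12}a_{13}a_{14}$, and similarly for the other nodes, one finds

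$$V_B=\frac{x+y+z}{3},\qquad V_M=(xyz)^{1/3}. \tag{7}$$

Here (6) is the inequality between arithmetic and geometric means. Its equality case $x=y=z$ is the known geometricity condition [7, 9].

## II. The volume constraint

We construct a convex body $K$ from the data and prove that $V_B\ge|K|\ge V_M$.

### A. Tools from convex geometry

For a compact convex set $K$, we write $h_K$ for its support function, $F(K,u)$ for its face with outward normal $u$, and $S_K$ for its surface area measure. Mixed volumes are denoted $V(\cdot,\dots,\cdot)$, so that $V(K,K,K,L)=\frac14\int h_L\,dS_K$. We use three classical facts [19].

- Minkowski's inequality in dimension $d$ states that $V(K,\dots,K,L)^d\ge|K|^{d-1}|L|$. For bodies with interior, equality holds only if they are homothetic.
- A convex body depends continuously on its surface area measure, up to translation.
- For continuous $\varphi$, the bodies $K_\epsilon=\{x: u\cdot x\le h_K(u)+\epsilon\varphi(u)\ \forall u\}$ converge to $K$, and $|K_\epsilon|=|K|+\epsilon\int\varphi\,dS_K+o(\epsilon)$. This is Aleksandrov's lemma.

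Let $L$ be a simple 4-polytope with facet normals $u$, support numbers $h=(h_u)$ and facet volumes $S=(S_u)$. For $h'$ near $h$, the volume is a quartic form in $h'$ and the areas $a(h')$ of the 2-faces are quadratic forms. We denote their polarizations by $V(\cdot,\cdot,\cdot,\cdot)$ and $a(\cdot,\cdot)$. The matrix $\Omega_L$ built from the areas of $L$ is the Hessian of the volume:

$$\alpha^T\Omega_L\beta=12\,V(h,h,\alpha,\beta),\qquad \Omega_Lh=3S. \tag{8}$$

A *weight* on $L$ is a real function on its 2-faces that satisfies closure at every facet. Replacing $A_fA_{f'}$ by $A_fA'_{f'}$ in (4) defines a bilinear form $\langle A,A'\rangle$ on weights. We need four further results.

**(a)** Betke's formula [20] states that the crossing sum of the area functions of two polytopes is their mixed volume:

$$\langle a(L'),a(L'')\rangle=V(L',L',L'',L''). \tag{9}$$

**(b)** McMullen [13] proved that the weights on a simple $L$ are spanned by the $a(h')$ with $h'$ near $h$. With (9), this makes $\langle\cdot,\cdot\rangle$ symmetric and independent of $\xi$. He also proved the Hodge–Riemann relations. Call a weight $p$ *primitive* if $\langle p,a(h,\alpha)\rangle=0$ for all $\alpha$. Then $\langle p,p\rangle>0$ for every non-zero primitive $p$.

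**(c)** Figalli, Maggi and Pratelli [14] proved that there is a universal $c_0>0$ such that, for convex bodies in $\mathbb R^4$,

$$\frac{V(L',L',L',L)}{|L'|^{3/4}|L|^{1/4}}\ \ge\ 1+c_0\min_x\left(\frac{|L'\,\triangle\,(x+rL)|}{|L'|}\right)^2,\qquad r^4|L|=|L'| . \tag{10}$$

**(d)** For any convex polytope $L$, simple or not, the kernel of $\Omega_L$ consists of the linear functions $\alpha_u=x\cdot u$ [11].

### B. An auxiliary convex body

Draw each link as the shortest arc from $N_t$ to $N_{t'}$ in $S^3$. Along an arc, $h_K$ is a function of arc length for which $h_K+\ddot h_K$ is a non-negative measure. Its atom at a point $u$ is the width of $F(K,u)$ along the tangent to the arc. Write $K_t=F(K,N_t)$, and define the non-negative measure

$$\mu_K=\frac13\sum_fA_f\,(h_K+\ddot h_K)\big|_{\mathrm{int}f}+\sum_tV(P_t,P_t,K_t)\,\delta_{N_t}. \tag{11}$$

The derivative of $h_K$ at $N_t$ in the direction $n_{tt'}$ is $h_{K_t}(n_{tt'})$. Moreover $3V(P_t,P_t,K_t)=\sum_{t'}A_{tt'}h_{K_t}(n_{tt'})$. An integration by parts therefore gives, for Lipschitz $\varphi$,

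$$\int\varphi\,d\mu_K=\frac13\sum_fA_f\int_f\big(\varphi\,h_K-\dot\varphi\,\dot h_K\big). \tag{12}$$

It follows that $\mu_K$ is weakly continuous in $K$. The form

$$\Phi(K,L)=\frac14\int h_L\,d\mu_K$$

is symmetric, continuous, non-negative, translation invariant, and increasing in each argument. If $A$ is the area function of a polytope $P$, it is the mixed volume $V(P,P,K,L)$.

We will need the behaviour of $\Phi$ under truncation. Fix a unit vector $u$. Let $K^r=K\cap\{u\cdot x\le h_K(u)-r\}$, and let $F^r=F(K^r,u)$ be the section at depth $r$. For $r<r'$,

$$\Phi(K^r,K^r)-\Phi(K^{r'},K^{r'})=\frac14\int(h_{K^r}-h_{K^{r'}})\,d(\mu_{K^r}+\mu_{K^{r'}})\ \ge\ \frac{r'-r}{4}\,(\mu_{K^r}+\mu_{K^{r'}})(\{u\}).$$

The atom $\mu_{K^r}(\{u\})$ depends continuously on $F^r$, hence on $r$. Passing to the limit in Riemann sums,

$$\Phi(K,K)-\Phi(K^{r_0},K^{r_0})\ \ge\ \frac12\int_0^{r_0}\mu_{K^r}(\{u\})\,dr . \tag{13}$$

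We now minimize $\Phi(K,K)/|K|^{1/2}$ over convex bodies. To see that a minimizer exists, apply (13) to a triangle $T$, with $u=N_t$ and $r_0$ the full width of $T$. The sections are segments, and $V(P_t,P_t,F^r)$ is at least a constant times their length, because $P_t$ has interior. The normals span $\mathbb R^4$, so one of them has a projection onto the plane of $T$ that is bounded below. Hence $\Phi(T,T)\ge c\,|T|$ for some $c>0$ independent of $T$.

A body of unit volume and diameter $D$ has a point at distance at least $(3/4\pi D)^{1/3}$ from the line through a diameter. It therefore contains a triangle of area at least a constant times $D^{2/3}$. By monotonicity of $\Phi$, minimizing sequences of unit volume have bounded diameter. Blaschke's selection theorem then gives a minimizer, with a positive minimum.

From now on $K$ denotes a minimizer, with the origin in its interior, scaled so that

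$$\Phi(K,K)=|K|,\qquad \Phi(L,L)\ge\sqrt{|K|\,|L|}\quad\text{for all convex bodies }L. \tag{14}$$

The bodies of Aleksandrov's lemma satisfy $h_{K_\epsilon}\le h_K+\epsilon\varphi$. For either sign of $\epsilon$, this gives

$$\Phi(K_\epsilon,K_\epsilon)-\Phi(K,K)\le\frac\epsilon4\int\varphi\,d(\mu_K+\mu_{K_\epsilon})=\frac\epsilon2\int\varphi\,d\mu_K+o(\epsilon).$$

By (14), the left-hand side is at least $\frac\epsilon2\int\varphi\,dS_K+o(\epsilon)$. Therefore

$$\mu_K=S_K . \tag{15}$$

Finally, insert $L=K^{r_0}$ into (14) and use (13). Since $|K|-|K^{r_0}|=\int_0^{r_0}|F^r|\,dr$, we obtain for every $u$

$$\int_0^{r_0}\mu_{K^r}(\{u\})\,dr\ \le\ (1+o(1))\int_0^{r_0}|F^r|\,dr\qquad(r_0\to0). \tag{16}$$

### C. Comparison with the Minkowski volume

Take $u=N_t$ in (16). Minkowski's inequality gives $\mu_{K^r}(\{N_t\})\ge V_t^{2/3}|F^r|^{1/3}$. If $|K_t|<V_t$, this exceeds $|F^r|$ by a fixed factor larger than one for all small $r>0$, which contradicts (16). Thus

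$$|K_t|\ge V_t\qquad\text{for every node } t. \tag{17}$$

For any polytope $Q$ admitted in (5), we then have

$$|K|=\frac14\int h_K\,dS_K\ \ge\ \frac14\sum_th_K(N_t)V_t\ \ge\ V(Q,Q,Q,K)\ \ge\ |Q|^{3/4}|K|^{1/4}. \tag{18}$$

This proves $|K|\ge V_M$.

Suppose that $|K|=V_M$. Taking the supremum over $Q$ shows that the first inequality in (18) is an equality. As $h_K>0$, this forces $S_K=\sum_tV_t\delta_{N_t}$. So $K$ is a polytope with facet normals $N_t$ and facet volumes $V_t$. By (15),

$$V_t=\mu_K(\{N_t\})\ \ge\ V(P_t,P_t,K_t)\ \ge\ V_t .$$

Equality on the right means that $K_t$ is a translate of $P_t$. Equality on the left means that no arc passes through $N_t$ at an interior point, since such an arc would add a positive atom.

Consider the face of $K_t$ with normal $n_{tt'}$. It is shared with the facet whose normal is the first node met when leaving $N_t$ in the direction $n_{tt'}$. By the previous remark, that node is $t'$. The 2-faces of $K$ therefore correspond to the links of $\Gamma$ and have areas $A_f$. We have shown that *if $|K|=V_M$, the solution is geometric.*

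### D. Approximation by polytopes

It remains to prove $V_B\ge|K|$. If $K$ were a simple polytope carrying $A$ as a weight, (15) would say that $A-a(h)$ is primitive, and (b) would conclude. But $K$ need not be a polytope, so we approximate it.

Cut the arcs at their intersection points, and add the areas where arcs overlap. This gives a connected net $\mathcal N$ whose arcs meet only at endpoints. Closure holds at all its vertices, and neither (4) nor (12) is changed. We claim the following.

*There are a constant $c>0$ and simple polytopes $L_m\to K$ such that all facet normals of $L_m$ lie on $\mathcal N$, and $\mathcal N$ is a union of normal arcs of 2-faces of $L_m$ with area at least $c$. The function $A$, extended by zero, is a weight on $L_m$.*

Fix an arc $f$ of the net, parametrized as $u(s)$ for $0\le s\le\theta$, with unit tangent $\tau(s)$. Let $\Pi$ be its plane. For $z\in\Pi$, call $K[z]=\{y\in\Pi^\perp: z+y\in K\}$ the fibre over $z$. The projection of $F(K,u(s))$ onto $\Pi$ is the segment with endpoints $z(s\pm)=h_K\,u+\dot h_K(s\pm)\,\tau$. It is a single point for all but countably many $s$.

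**The fibres are large.** Apply (16) at an interior point $u$ of the arc. Let $w_r$ be the width of $F^r$ along $\tau$, and $b_r$ the area of its projection onto $\Pi^\perp$. Then $\mu_{K^r}(\{u\})=A_fw_r/3$ and $|F^r|\le w_rb_r$. Since $b_r\to b_0$, we get $b_0\ge A_f/3$.

Whenever $z(s+)=z(s-)$, the fibre over this point thus has area at least $A_f/3$. Its diameter is bounded, so it contains a disc of some fixed radius $\rho>0$. Because $K$ is closed, the same holds over all the one-sided limits $z(s\pm)$.

**Choice of normals.** As $s'\downarrow s$, we have $z(s'-)\to z(s+)$, and eventually $K[z(s'-)]$ lies within distance $\rho/2$ of $K[z(s+)]$. The two fibres then share a disc of radius $\rho/2$. The same is true as $s\uparrow s'$ with $s'$ fixed.

By compactness (Cousin's lemma), for any small $\eta>0$ we can divide the arc into intervals $[s,s']$ of length less than $\eta$ with the following property. The points $z=z(s+)$ and $z'=z(s'-)$ satisfy $|z-z'|\le\eta$, and their fibres share a disc $D$ of radius $\rho/2$. Let $U$ be the set of division points of all arcs, and put

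$$L=\{x:\ w\cdot x\le h_K(w)\ \text{ for all } w\in U\}.$$

By (15), $S_K$ is supported on $\mathcal N$. The body $K'\supset K$ cut out by the supporting half-spaces of $K$ with normals in $\mathcal N$ then satisfies $V(K,K,K,K')=|K|$. Minkowski's inequality gives $K'=K$. Hence $L\to K$ as $\eta\to0$.

**Each interval is normal to a large 2-face.** Take one interval, with endpoints $u,u'$ and tangents $\tau,\tau'$. Let $z^*\in\Pi$ be defined by $u\cdot z^*=h_K(u)$ and $u'\cdot z^*=h_K(u')$. Then

$$z^*=z+\lambda\tau=z'-\lambda'\tau',\qquad 0\le\lambda,\lambda'\le\eta .$$

Split each $w\in U$ as $w_\parallel+w_\perp$ along $\Pi\oplus\Pi^\perp$. There is a constant $C$, depending only on the net, such that

$$\min(w\cdot\tau,\,-w\cdot\tau')\le C\,|w_\perp| . \tag{19}$$

Indeed, if the left-hand side is positive, $w_\parallel$ is a positive multiple of $u(\sigma)$ for some $s<\sigma<s'$. The left-hand side is then at most $\min(\sigma,\theta-\sigma)$. The point $w$ lies on another arc, because $s$ and $s'$ are consecutive. Arcs meet only at endpoints and at non-zero angles, so $\min(\sigma,\theta-\sigma)$ is at most a constant times $|w-u(\sigma)|$. Finally, $|w-u(\sigma)|\le\sqrt2\,|w_\perp|$.

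Let $D'$ be the disc concentric with $D$ of radius $\rho/4$. For $y\in D'$ and $w\in U$,

$$h_K(w)\ge\max(w\cdot z,\,w\cdot z')+w\cdot y+\tfrac{\rho}{4}|w_\perp|,\qquad w\cdot z^*\le\max(w\cdot z,\,w\cdot z')+C\eta\,|w_\perp| .$$

The first inequality holds because $z+D$ and $z'+D$ lie in $K$, and the second follows from (19). For $C\eta\le\rho/4$ they give $z^*+D'\subset L$. This disc lies in both supporting hyperplanes with normals $u$ and $u'$. It therefore belongs to a 2-face of $L$ whose normal arc contains the whole interval.

At an interior point of a normal arc of $L$, the net can only run along that arc. Closure forces it to continue with the same value of $A$. So the net is a union of whole normal arcs, and $A$ is a weight. A sufficiently small generic shift of the facets makes $L$ simple, while keeping these 2-faces and nearly preserving their areas. The claim follows.

### E. Comparison with the bivector volume

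Let $L=L_m$. Below, $C$ denotes constants that do not depend on $m$. The measure $\mu_L$ is carried by the facet normals of $L$, with atoms $\mu_u$. We have

$$\langle A,a(h,\alpha)\rangle=\tfrac14\,\mu\cdot\alpha .$$

This holds when $A$ is an area function $a(h')$, because both sides are then $V(h',h',h,\alpha)$. It extends to all weights by (b).

Equation (15) holds only approximately for $L$, and we need to bound the error. For $\alpha$ with $S\cdot\alpha=0$, put $E(\alpha)=-V(h,h,\alpha,\alpha)$. Apply (10) to the polytope $L'$ with support numbers $h+\epsilon\alpha$. Then

$$V(L',L',L',L)=|L|-3\epsilon^2E+O(\epsilon^3),\qquad |L'|=|L|-6\epsilon^2E+O(\epsilon^3).$$

The left-hand side of (10) is thus $1+\frac32\epsilon^2E/|L|+O(\epsilon^3)$. On the right-hand side, $r=1+O(\epsilon^2)$ and the optimal translation $x$ is $O(\epsilon)$. The symmetric difference has volume $\sum_uS_u|\epsilon\alpha_u-x\cdot u|+O(\epsilon^2)$. Letting $\epsilon\to0$ at fixed $m$, we find $E\ge0$ and

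$$\min_x\sum_uS_u\,|\alpha_u-x\cdot u|\le C\sqrt{E(\alpha)} . \tag{20}$$

Subtracting a linear function from $\alpha$ changes none of $E(\alpha)$, $S\cdot\alpha$ and $\mu\cdot\alpha$. We may therefore assume that the minimum is at $x=0$. Write $\alpha_u=h_u\psi_u$, noting that the $h_u$ are bounded above and below uniformly in $m$. From (8),

$$\sum_{\{u,u'\}}\frac{a_{uu'}\,h_uh_{u'}}{\sin\theta_{uu'}}\,(\psi_u-\psi_{u'})^2=12E(\alpha)+3\sum_uS_uh_u\psi_u^2, \tag{21}$$

where the first sum is over the 2-faces of $L$.

Extend $\psi$ to $\mathcal N$ by linear interpolation in arc length. Since $a_{uu'}\ge c$ along the net, (20) and (21) give

$$\|\dot\psi\|_{L^2}^2\le C\big(E+\|\psi\|_\infty\sqrt E\big).$$

Equation (20) also gives $\min_u|\psi_u|\le C\sqrt E$. The net is connected and has finite length, so $\|\psi\|_\infty\le C(\sqrt E+\|\dot\psi\|_{L^2})$. Combining the two bounds,

$$\|\psi\|_\infty+\|\dot\psi\|_{L^2}\le C\sqrt{E(\alpha)} .$$

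The functions with $\|\psi\|_\infty+\|\dot\psi\|_{L^2}\le1$ form a relatively compact subset of $C(\mathcal N)$. The measures $h_{L_m}(\mu_{L_m}-S_{L_m})$ are supported on $\mathcal N$, are bounded, and tend weakly to zero by (15). They therefore tend to zero uniformly on that subset. We conclude that there is a sequence $\delta_m\to0$ with

$$\tfrac14\,|\mu\cdot\alpha|=\tfrac14\,|(\mu-S)\cdot\alpha|\le\delta_m\sqrt{E(\alpha)}\qquad\text{whenever } S\cdot\alpha=0. \tag{22}$$

We can now finish. Since $\mu$ annihilates linear functions, (d) provides a vector $\beta$ with $\Omega_L\beta=3\mu$. By (8), the weight $p=A-a(h,\beta)$ is primitive. Hence (b) gives

$$V_B=\langle A,A\rangle=V(h,h,\beta,\beta)+\langle p,p\rangle\ \ge\ V(h,h,\beta,\beta).$$

Decompose $\beta=\kappa h+\alpha$ with $S\cdot\alpha=0$. Then $\kappa|L|=V(h,h,h,\beta)=\Phi(L,L)$. Also $-E(\alpha)=V(h,h,\beta,\alpha)=\frac14\mu\cdot\alpha$, so (22) gives $E(\alpha)\le\delta_m^2$. Therefore

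$$V_B\ \ge\ \kappa^2|L_m|-E(\alpha)\ \ge\ \frac{\Phi(L_m,L_m)^2}{|L_m|}-\delta_m^2\ \longrightarrow\ |K| . \tag{23}$$

Together with section II C, this proves (6), and shows that equality implies geometricity. Conversely, suppose the data come from a polytope $P$. Then $V_B=|P|$ by (9), and $V_M\ge|P|$ because $P$ is admitted in (5). So equality holds, and Theorem 1 is proved.

## III. Relation to area-angle Regge calculus

### A. Regge geometries, the action and the Immirzi parameter

Consider a solution of the lattice constraints for which every 4-cell is in the convex sector, and define

$$\mathcal C=\sum_v\big(V_B(v)-V_M(v)\big). \tag{24}$$

By Theorem 1, $\mathcal C\ge0$, and $\mathcal C=0$ if and only if every cell is a convex polytope.

The bivectors and the normal of a 3-cell $t$ determine a polyhedron in its own frame, up to translation and central inversion. The corresponding facet of the polytope at $v$ is its image under $\pm G_{vt}$. Two cells sharing $t$ thus have isometric facets, with labelled faces matched, and the polytopes glue into a piecewise flat metric. In particular, the closure and 2d angle matching conditions of area-angle Regge calculus hold, and all edge lengths match as well. The single equation $\mathcal C=0$ therefore completes the constraints of [2] on any lattice of convex cells.

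The argument of [2] on the Immirzi parameter $\gamma$ now carries over. The holonomy around $f$ preserves $B_f$. It is a rotation by an angle $\Theta_f$ in the plane of $B_f$, combined with a rotation by an angle $\chi_f$ in the plane of the face. The second action proposed in [2] takes the form

$$\sum_fA_f\big(\sin\Theta_f+\gamma^{-1}\sin\chi_f\big). \tag{25}$$

Suppose that $\mathcal C=0$ and that the polytopes have the face lattices of the cells, so that edges are labelled consistently. Transport through a cell maps the edge vectors of $f$ to the next ones, up to a common sign. Hence $\chi_f\in\pi\mathbb Z$, and the term containing $\gamma$ vanishes.

Theorem 1 uses no more than a volume form. Regard $N_t$ as a 1-form and $B_{tt'}$ as a 2-form. Then (1) involves no metric, and the sign condition says that the $B_{tt'}$ are multiples of $N_t\wedge N_{t'}$ with a common sign. The polyhedron $P_t\subset\ker N_t$ is the one whose oriented faces have bivectors dual to the $B_{tt'}$. The sum (4) needs only the volume form, and (5) compares volumes within the same hyperplane.

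For Lorentzian data, we may therefore apply the theorem with any Euclidean metric that has the same volume element. No restriction on the causal type of the faces or polyhedra is needed.

### B. The cells on which no constraint is missing

A *truncation polytope* is one with the combinatorial type obtained from the 4-simplex by repeatedly cutting off a vertex. Equivalently, its polar is stacked.

**Theorem 2.** *Let $P$ be a convex 4-polytope with $n$ facets and $\ell$ two-faces, and consider the solutions of (1) on its graph which are close to $P$.*

1. *Modulo rotations, they form a smooth manifold of dimension $\ell$.*
2. *If $P$ is simple, the geometric ones form a submanifold of codimension $\ell-4n+10$. Moreover, $V_B-V_M$ is at least a positive constant times the squared distance to it.*
3. *All solutions close to $P$ are geometric if and only if $P$ is a truncation polytope.*

The codimension is the one estimated in [10]. It equals 0 for the simplex and the tetrahedral prism, 1 for the product of two triangles, and 2 for the hypercube.

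**Smoothness.** We use the kernel property (d), in the spirit of recent work on the rigidity of polytopes [21]. Treat the $\ell+n$ allowed entries of $\Omega$ as independent unknowns, and let $N$ be the $n\times4$ matrix of unit normals. The solution set $\mathcal S$ is given by the $4n$ equations $\Omega N=0$. These obey six identities, because $N^T\Omega N$ is symmetric.

Choose an edge of $P$ with unit direction $e$, and numbers $\lambda_t$ supported on the facets containing that edge. Suppose that the linear form $\sum_t\lambda_t\,e\cdot\delta N_t$ is a combination of the linearized equations at $P$, with multipliers $\phi_t\in\mathbb R^4$. Varying $\Omega$ and $N$ gives

$$\phi_t\cdot N_{t'}+\phi_{t'}\cdot N_t=0\quad(t=t'\text{ or }t,t'\text{ linked}),\qquad \sum_{t'}\Omega_{tt'}\phi_{t'}=\lambda_te+\nu_tN_t, \tag{26}$$

for some numbers $\nu_t$. We show that $\lambda=0$, and that $\phi_t=RN_t$ with $R$ antisymmetric.

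Contract the second equation with $N_t$ and use the first. This gives $\nu_t=-\phi_t\cdot(\Omega N)_t=0$. By (d), the components of $\phi$ orthogonal to $e$ are linear functions. So $\phi_t=\beta_te+RN_t$ for some numbers $\beta_t$ and some matrix $R$.

Put $q(x,y)=x\cdot Ry+y\cdot Rx$. Around the chosen edge we have $e\cdot N_t=0$, so (26) makes $q$ vanish on the planes of the links surrounding that edge. These are at least three distinct planes in the 3-space $e^\perp$, so $q$ vanishes on all of $e^\perp$. After adding a linear function to $\beta$, we may thus take $R$ antisymmetric. The first equation of (26) becomes

$$\beta_t\,(e\cdot N_{t'})+\beta_{t'}\,(e\cdot N_t)=0 .$$

Taking $t=t'$ shows that $\beta_t=0$ when $e\cdot N_t\neq0$. Every other node has a neighbour with $e\cdot N_{t'}\ne0$, so $\beta=0$ everywhere. Then $\Omega\phi=0$, and $\lambda=0$.

The case $\lambda=0$ shows that the linearized equations have rank $4n-6$, the largest that the six identities allow. So $\mathcal S$ is smooth near $P$, of dimension $3n+(\ell+n)-(4n-6)=\ell+6$. Dividing by rotations proves the first statement.

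**Simple polytopes.** If a geometric solution is close to $P$, its polytope is close to a translate of $P$. This follows from continuity in Minkowski's theorem, applied first to the facets and then in four dimensions.

For simple $P$, nearby polytopes are parametrized by $(N,h)$ modulo translations, a manifold of dimension $4n-4$. The map from this manifold to $\mathcal S$ is an immersion, since $a(h,\alpha)=0$ implies $\Omega_L\alpha=0$, so that $\alpha$ is a translation. The codimension is therefore $\ell-4n+10$.

For a solution near $P$, consider the equation $\mu_L=S_L$ for the support numbers $h$ of a polytope $L$ with normals $N_t$. Its linearization at $P$ is $\frac13\Omega-\Omega$, which is invertible modulo translations by (d). The implicit function theorem gives a solution $h$, and $p=A-a(h)$ is then primitive.

The equation also reads $|L_t|=V(P_t,P_t,L_t)$, which implies $|L_t|\ge V_t$. As in (18), we get $|L|\ge V_M$. Hence

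$$V_B-V_M\ \ge\ V_B-|L|=\langle p,p\rangle\ \ge\ c\,|p|^2 . \tag{27}$$

The constant $c>0$ is uniform near $P$, by (b) and compactness. Since $A-p$ is geometric, this proves the second statement.

**Classification.** We use two forms of the lower bound theorem [22]. If the polar of $P$ has only triangular 2-faces, then $\ell\ge4n-10$. If $P$ is simple, equality holds exactly when $P$ is a truncation polytope. With the second statement, this proves the "if" part of the third.

Conversely, suppose that all solutions near $P$ are geometric. We first show that each edge lies in exactly three facets.

Suppose that an edge lies in $k\ge4$ facets, and let $d$ be the determinant of four of their normals. At $P$, the differential of $d$ has the form $\sum_t\lambda_t\,e\cdot\delta N_t$ with $\lambda\ne0$. By the analysis of (26), it does not vanish on the tangent space of $\mathcal S$. There are therefore nearby solutions with $d\neq0$.

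On the other hand, a nearby polytope with the same graph has an edge passing close to the midpoint of the given one. The facets around this new edge form a cycle of $\Gamma$ among the $k$ original facets. Only consecutive ones among these are linked, so the cycle contains all $k$ of them, and $d=0$. This is a contradiction.

The polar of $P$ thus has triangular 2-faces, and $\ell\ge4n-10$. Reconstruction of the polytope maps a neighbourhood in $\mathcal S$, of dimension $\ell+6$, continuously and injectively into the $(4n-4)$-dimensional manifold of pairs $(N,h)$ modulo translations. By invariance of domain, $\ell=4n-10$ and the image is open. Hence no small shift of a facet changes the graph.

Shifting a facet slightly inwards makes it adjacent to every facet with which it shares a vertex. So the facets at any vertex of $P$ are already pairwise adjacent. A 3-polytope with pairwise adjacent faces is a tetrahedron, so every vertex figure is a tetrahedron and $P$ is simple. Since $\ell=4n-10$, it is a truncation polytope. This completes the proof of Theorem 2.

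## Conclusion

The reduction of constrained lattice BF theory to Regge geometries extends from triangulations to all convex cells, at the cost of one equation. The 4-volume computed from $B\wedge B$ must equal the 4-volume computed from the boundary 3-volumes. The first always dominates the second, so a single non-negative quantity detects every shape mismatch on the lattice. This quantity vanishes identically near a polytope only for truncation polytopes. The sufficiency of the usual constraints on the 4-simplex is thus an instance of the equality case of the lower bound theorem.

Our analysis has three limitations. It covers the convex sector only, so non-convex and degenerate cells remain to be treated. The volume $V_M$ is not a polynomial in the bivectors, since it requires solving Minkowski problems. Finally, we have not constructed a quantum amplitude.

On the last point, $\mathcal C$ vanishes at a minimum, so it is better suited to a weight $e^{-\mathcal C/\epsilon}$ than to a Lagrange multiplier. Such a weight is of the same kind as the Gaussian gluing suggested in [2]. Near a simple polytope, (27) shows that it would damp all $\ell-4n+10$ non-geometric directions, while leaving the Regge geometries untouched.
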